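\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\per}{{\rm per}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Periodic waves in the generalized KdV equation]{Stability of periodic traveling waves \\ of arbitrary amplitude in the \\ generalized Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every positive periodic traveling wave of the equation $u_t+(u^p)_x+u_{xxx}=0$ with $1<p\le 5$ is orbitally stable under perturbations of the same period. There is no restriction on the amplitude, the period or the speed, and the exponent $5$ is sharp. For the defocusing equation with $p>2$, every periodic wave is orbitally stable and is the unique global minimizer of the energy at its mass and momentum. Both results follow from a criterion that involves only the nonlinearity on the range of the wave. We reduce the constrained Hessian operator to a $2\times 2$ matrix and determine its sign from a scaling identity and a convexity inequality.
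\end{abstract}

\maketitle

\section{Introduction}

The generalized Korteweg--de Vries (gKdV) equation
\begin{equation}\label{gKdV}
u_t+f(u)_x+u_{xxx}=0
\end{equation}
is the basic model of long waves in which nonlinear steepening is balanced by dispersion. The choices $f(u)=u^2$ and $f(u)=\pm u^3$ give the integrable KdV and modified KdV equations, $f(u)=u^{3/2}$ gives the Schamel equation of plasma physics, and $f(u)=u^5$ is the $L^2$-critical case. For $f(u)=u^p$, solitary waves are orbitally stable if $p<5$ \cite{Ben,BSS} and unstable if $p\ge5$ \cite{BSS,MM}.

Periodic traveling waves form a three-parameter family, and their stability under perturbations of the same period is understood only in part. The integrable cases were treated with elliptic functions, see \cite{ABS,Ang,DN}, and for the KdV equation even localized perturbations have recently been handled \cite{BdR}. For general $f$, Johnson \cite{J}, Bronski, Johnson and Kapitula \cite{BJK}, and Benzoni-Gavage, Mietka and Rodrigues \cite{BMR1} expressed stability through the signs of Jacobians of the period, mass and momentum. These signs were found analytically for waves of small amplitude and for waves close to a solitary wave \cite{J,BMR2}. Between the two limits, the non-integrable equations have been studied numerically \cite{BJK,BMR1} or along special families of waves \cite{AP,AN,NCA,NPC}. To our knowledge, it was not known for any non-integrable power whether all positive periodic waves are stable.\\

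{\em Our aim is to answer this question for every power $p>1$.}\\

Let $f\in C^2(I)$, where $I$ is an open interval, and let $F'=f$. We write $H^1_\per$ for the Sobolev space of $L$-periodic functions, $\oint$ for the integral over a period, and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2_\per$. The mass, momentum and energy of \eqref{gKdV} are
\begin{equation}\label{MPH}
M(u)=\oint u\,dx,\quad P(u)=\frac12\oint u^2dx,\quad H(u)=\oint\Big(\frac12u_x^2-F(u)\Big)dx .
\end{equation}
The profile of a traveling wave $u=\phi(x-ct)$ satisfies
\begin{equation}\label{ode}
\phi''=R'(\phi),\qquad (\phi')^2=2R(\phi),\qquad R(u):=a+bu+\frac c2u^2-F(u),
\end{equation}
where $a$ and $b$ are constants of integration. By an {\em $L$-periodic wave} we mean a nonconstant solution $\phi:\R\to I$ of \eqref{ode} with minimal period $L$, translated so that it has its minimum at $x=0$. Its range is denoted by $[\phi_-,\phi_+]$. It is a critical point of $\Lambda:=H+cP+bM$, with the Hessian operator
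\begin{equation}\label{hess}
\cL:=-\partial_x^2+c-f'(\phi)=-\partial_x^2+R''(\phi).
\end{equation}

We call an interval $[\alpha,\beta]\subset I$ {\em admissible} if one of the following holds:
\begin{itemize}
\item[(H1)] $f''\ge0$ on $[\alpha,\beta]$, and $f''(u)/(u-\alpha)^3$ is nonincreasing on $(\alpha,\beta]$;
\item[(H2)] $f''$ is nonincreasing on $[\alpha,\beta]$.
\end{itemize}
Both conditions pass to subintervals. For (H1) this is because $(u-\alpha)/(u-s)$ is nonincreasing on $u>s$ when $s\ge\alpha$. Our first theorem describes the waves of a given period.

\begin{theorem}\label{thm-exist}
Fix $L>0$. For all $\phi_-<\phi_+$ in $I$ there is exactly one $L$-periodic wave with range $[\phi_-,\phi_+]$, and it is a $C^1$ function of $(\phi_-,\phi_+)$. Moreover:
\begin{itemize}
\item If $[\alpha,\beta]$ is admissible, then the map $(\phi_-,\phi_+)\mapsto(M(\phi),P(\phi))$ is injective and has nonzero Jacobian on the set $\alpha\le\phi_-<\phi_+\le\beta$.
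\item If $I=\R$ and $f''$ is nonincreasing, then every $L$-periodic wave is, up to translation, the unique minimizer of $H$ among all functions in $H^1_\per$ with the same mass and momentum.
\end{itemize}
\end{theorem}

The second theorem is the main result. To state it, we set
\[
X_0:=\{w\in H^1_\per:\ \langle1,w\rangle=\langle\phi,w\rangle=0\},\qquad
d(u):=\min_{s\in\R}\|u-\phi(\cdot+s)\|_{H^1_\per}.
\]

\begin{theorem}\label{thm-stab}
Let $\phi$ be an $L$-periodic wave whose range is admissible. Then there is $\delta>0$ such that
\begin{equation}\label{coercive}
\langle\cL w,w\rangle\ge\delta\|w\|^2_{H^1_\per}\quad\mbox{for all }w\in X_0\mbox{ with }\langle\phi',w\rangle=0 .
\end{equation}
The spectrum of $\partial_x\cL$ in $L^2_\per$ is purely imaginary, and $\phi$ is orbitally stable in the following sense. There are $\varepsilon,C>0$ such that every solution $u\in C([0,t_0),H^1_\per)$ of \eqref{gKdV} which conserves $M$, $P$, $H$ and has $d(u(0))<\varepsilon$ satisfies
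\begin{equation}\label{orbital}
d(u(t))\le C\,d(u(0)),\qquad 0\le t<t_0 .
\end{equation}
\end{theorem}

For polynomial $f$, the Cauchy problem is locally well posed in $H^1_\per$, the quantities \eqref{MPH} are conserved, and the existence time is bounded below in terms of the norm of the data \cite{CKSTT,St}. In that case \eqref{orbital} also shows that solutions starting near $\phi$ are global. For other $f$, the bound holds for as long as the solution exists.

If $f''\ge0$ and $f''(u)/u^3$ is nonincreasing on $(0,\infty)$, then (H1) holds on every compact subinterval of $(0,\infty)$. For $f(u)=u^p$ and $\alpha>0$, condition (H1) is equivalent to $(p-2)(\beta-\alpha)\le3\beta$. For $f(u)=-|u|^{p-1}u$ with $p>2$, condition (H2) holds on every interval. The two theorems therefore give the following.

\begin{corollary}\label{cor}
\mbox{}
\begin{itemize}
\item[(i)] Let $f(u)=u^p$ with $1<p\le5$. Every positive periodic wave is orbitally stable, and it is the only positive wave with its period, mass and momentum. The same holds if $f$ is a linear combination, with positive coefficients, of such powers and of $u\log u$.
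\item[(ii)] Let $f(u)=-|u|^{p-1}u$ with $p>2$. Every periodic wave is orbitally stable and is, up to translation, the unique global minimizer of the energy at its period, mass and momentum.
\item[(iii)] Let $f(u)=u^p$ with $p>5$. Every positive periodic wave with $\phi_-\ge\frac{p-5}{p-2}\,\phi_+$ is orbitally stable.
\end{itemize}
\end{corollary}

The assumptions in (i) are best viewed against the following known results.

\begin{itemize}
\item For $p>5$, positive periodic waves close to a solitary wave are spectrally unstable \cite{Gar,BJ,BMR2}. Hence all positive waves are stable if and only if $p\le5$.

\item Positivity cannot be dropped. Sign-changing waves of long period are spectrally unstable for $p=3$ \cite{DN}, and the same was found for $p=5$ in \cite{NCA}.

\item For $p=5$ the solitary wave is unstable \cite{MM}, although all positive periodic waves are stable. For the explicit subfamily with $b=0$, orbital instability above a threshold speed was asserted in \cite{AN}. Later computations in \cite{NCA} found these waves spectrally stable at every speed. Corollary \ref{cor} agrees with \cite{NCA} and rules out such a threshold in $H^1_\per$.
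\end{itemize}

Our approach shares the use of the period function and of scaling with the study of the Degasperis--Procesi equation by Geyer and Pelinovsky \cite{GP}. They obtain a family of fixed period from the monotonicity of the period function in one parameter. They then move the count of negative eigenvalues, by a Birman--Schwinger argument, to an auxiliary problem governed by derivatives of the period function. Finally, they use a scaling symmetry to reduce the two constraints to a monotonicity condition, which is checked numerically away from small amplitudes.

Our argument differs in two main respects. First, we build the constraints into an auxiliary problem, which becomes a $2\times2$ Dirichlet-to-Neumann matrix. Counting eigenvalues through such a map goes back to \cite{Fr}. Second, we apply the scaling about the trough of the wave. There it is no longer a symmetry, but under (H1) its defect is a convex function, and the sign of the defect follows from the classical sign-change argument of \cite{KN}. A related combination of oscillation theory with scaling identities proves the nondegeneracy of ground states in \cite{FL}.

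We leave open the exact stability boundary for $p>5$, and the defocusing equation with $1<p\le2$, where $f$ is not $C^2$ at the origin. Perturbations of other periods are not considered here.

Section \ref{sec-waves} parametrizes the waves by their extreme values and their speed. Section \ref{sec-period} treats the period function and the variations of the profile. Section \ref{sec-hess} proves that $\cL$ is nonnegative on $X_0$ with a simple kernel. The proofs of Theorems \ref{thm-exist} and \ref{thm-stab} are completed in Section \ref{sec-stab}.

\section{Periodic traveling waves}\label{sec-waves}

Given $\phi_-<\phi_+$ in $I$, put
\[
\rho:=\tfrac12(\phi_+-\phi_-),\qquad U(\theta):=\phi_-+\rho(1-\cos\theta),
\]
and define, for $u\in[\phi_-,\phi_+]$,
\begin{equation}\label{k}
k(u):=2\int_0^1\!\!\int_0^{1-\sigma}f'\big(\sigma u+\tau\phi_-+(1-\sigma-\tau)\phi_+\big)\,d\tau\,d\sigma .
\end{equation}
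By the Hermite--Genocchi formula, $k(u)$ is twice the divided difference of $F$ at $\phi_-,\phi_+,u$. It is a $C^1$ function of $(u,\phi_-,\phi_+)$. Let $c_*$ be the minimum of $k$ on $[\phi_-,\phi_+]$.

\begin{lemma}\label{lem-wave}
A periodic wave with range $[\phi_-,\phi_+]$ and speed $c$ exists if and only if $c<c_*$. It is then unique. With $q:=k-c>0$, it is given by
\begin{equation}\label{angle}
\phi(x)=U(\theta(x)),\qquad \theta'=\sqrt{q(U(\theta))},\qquad\theta(0)=0 .
\end{equation}
If $f''\ge0$ on $[\phi_-,\phi_+]$, then $q$ is nondecreasing. If $f''$ is nonincreasing there, then $q$ is concave.
\end{lemma}

\begin{proof}
The conditions $R(\phi_\pm)=0$ determine $a$ and $b$, and Newton's interpolation formula then gives
\begin{equation}\label{factor}
2R(u)=(u-\phi_-)(\phi_+-u)\,q(u).
\end{equation}
For a periodic wave, $R>0$ on $(\phi_-,\phi_+)$. Also $R'(\phi_\pm)\ne0$, since $(\phi_\pm,0)$ are not equilibria of \eqref{ode}. Hence $q>0$ on $[\phi_-,\phi_+]$.

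Conversely, let $q>0$. The $C^2$ function \eqref{angle} is periodic and satisfies $(\phi')^2=2R(\phi)$ by \eqref{factor}. Since the zeros of $\phi'$ are isolated, it also satisfies $\phi''=R'(\phi)$. Uniqueness follows from the initial conditions $\phi(0)=\phi_-$, $\phi'(0)=0$. The last two assertions are read off from \eqref{k}.
\end{proof}

From now on we write
\[
\ell:=L/2,\qquad \psi:=\phi-\phi_- .
\]
The wave is even, $\theta$ maps $[0,\ell]$ onto $[0,\pi]$, and
\[
\phi'>0\ \mbox{ on }(0,\ell),\qquad\phi'(0)=\phi'(\ell)=0,\qquad \phi''(0)>0>\phi''(\ell).
\]
Integrals in $x$ without indicated limits are taken over $(0,\ell)$, except for $\oint$.

\begin{remark}\label{rem-reflect}
The function $\tilde\phi(x):=-\phi(\ell-x)$ is a periodic wave for the nonlinearity $\tilde f(u):=-f(-u)$. This reflection exchanges the crest and the trough, and it preserves {\rm(H2)}.
\end{remark}

\section{Period function}\label{sec-period}

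\subsection{Monotonicity in the wave speed}

By \eqref{angle}, the period of the wave is
\begin{equation}\label{period}
\mathfrak L(\phi_-,\phi_+,c)=2\int_0^\pi\frac{d\theta}{\sqrt{k(U(\theta))-c}},\qquad c<c_* .
\end{equation}
Trigonometric representations of this kind are classical, see \cite{Sch,J}. In these coordinates, monotonicity holds for every nonlinearity.

\begin{lemma}\label{lem-period}
For all $L>0$ and $\phi_-<\phi_+$ in $I$, there is exactly one $L$-periodic wave $\phi$ with range $[\phi_-,\phi_+]$. It is $C^1$ in $(\phi_-,\phi_+)$. The derivatives $v_\pm:=\partial\phi/\partial\phi_\pm$ satisfy $\cL v_\pm\in{\rm span}\{1,\phi\}$ and
\begin{equation}\label{vpm}
v_\pm'(0)=v_\pm'(\ell)=0,\qquad v_-(0)=v_+(\ell)=1,\qquad v_-(\ell)=v_+(0)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The function \eqref{period} is $C^1$, has $\partial_c\mathfrak L>0$, and tends to $0$ as $c\to-\infty$. Let $k(U(\theta_*))=c_*$. We claim that $k(U(\theta))-c_*=O((\theta-\theta_*)^2)$. If $\theta_*\in\{0,\pi\}$, this holds because $k\in C^1$ and $U'(\theta_*)=0$. Otherwise it holds because $k\in C^3(\phi_-,\phi_+)$ by \eqref{factor}. Hence $\mathfrak L\to\infty$ as $c\uparrow c_*$, by monotone convergence.

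The equation $\mathfrak L=L$ therefore has a unique root $c$, which is $C^1$ in $(\phi_-,\phi_+)$ by the implicit function theorem. So are $a$, $b$ and $\phi$. It remains to differentiate the relations $\phi''=b+c\phi-f(\phi)$, $\phi(0)=\phi_-$, $\phi(\ell)=\phi_+$ and $\phi'(0)=\phi'(\ell)=0$ with respect to $\phi_\pm$.
\end{proof}

\subsection{Variations of the profile}

We now fix a wave $\phi$, regard $\cL$ as a differential expression without boundary conditions, and set
\[
\cS:=\{v\in C^2([0,\ell]):\ \cL v\in{\rm span}\{1,\phi\}\}.
\]

\begin{lemma}\label{lem-g}
For every $v\in\cS$ there is a polynomial $g$ of degree at most two such that
\begin{equation}\label{wronsk}
\phi'v'-\phi''v=g(\phi),\qquad\cL v=-g'(\phi).
\end{equation}
In particular,
\begin{equation}\label{ends}
g(\phi_-)=-\phi''(0)v(0),\quad g(\phi_+)=-\phi''(\ell)v(\ell),\quad\Big(\frac v{\phi'}\Big)'=\frac{g(\phi)}{(\phi')^2}.
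\end{equation}
Moreover,
\begin{align}
-2\int vR'(\phi)\,dx&=\int g(\phi)\,dx,\label{id1}\\
\int v\,\big[\psi R''(\phi)-5R'(\phi)\big]dx&=2\ell\,g(\phi_-)+g'(\phi_-)\int\psi\,dx+2\rho\,v'(\ell).\label{id2}
\end{align}
\end{lemma}

\begin{proof}
Since $\cL\phi'=0$, we have $(\phi'v'-\phi''v)'=-\phi'\cL v$. The right side is $\phi'$ times an affine function of $\phi$. This gives \eqref{wronsk} and \eqref{ends}. Integrating the first relation in \eqref{wronsk}, and using $\int\phi'v'dx=-\int\phi''v\,dx$, gives \eqref{id1}.

Next, $\cL\psi=\psi R''(\phi)-R'(\phi)$, while $\psi(0)=\psi'(0)=\psi'(\ell)=0$ and $\psi(\ell)=2\rho$. Green's formula yields
\[
\int v\,\big[\psi R''(\phi)-R'(\phi)\big]dx=-\int\psi\,g'(\phi)\,dx+2\rho\,v'(\ell).
\]
We add twice \eqref{id1}. Since $g$ has degree at most two, $2g(\phi)-\psi g'(\phi)=2g(\phi_-)+g'(\phi_-)\psi$, and \eqref{id2} follows.
\end{proof}

\begin{remark}
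Write $g(u)=\dot a+\dot bu+\frac12\dot cu^2$. Up to a multiple of $\phi'$, the function $v$ is the derivative of the profile in the direction $(\dot a,\dot b,\dot c)$. The derivative of the period in this direction is $2v'(0)/\phi''(0)-2v'(\ell)/\phi''(\ell)$. Identity \eqref{id2} is the infinitesimal form of the $L^2$-critical scaling, centered at $\phi_-$. The coefficient $5$ is the one for which the leading coefficient of $g$ drops out.
\end{remark}

To use the angle $\theta$, we associate with $v\in\cS$ the functions
\[
V(\theta(x)):=\frac{v(x)}{\sqrt{q(\phi(x))}},\qquad G(u):=\frac{g(u)}{\rho\,q(u)^{3/2}} .
\]
Then $V\in C^1([0,\pi])$, $V\,d\theta=v\,dx$, and
\[
V'(0)=v'(0)/q(\phi_-),\qquad V'(\pi)=v'(\ell)/q(\phi_+).
\]
Since $\phi'=\rho\sqrt{q(\phi)}\,\sin\theta$, the first relation in \eqref{wronsk} becomes
\begin{equation}\label{VG}
V'\sin\theta-V\cos\theta=G(U(\theta)),\qquad\mbox{that is,}\qquad\Big(\frac V{\sin\theta}\Big)'=\frac{G(U(\theta))}{\sin^2\theta}.
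\end{equation}
In particular, $G(\phi_-)=-V(0)$ and $G(\phi_+)=V(\pi)$.

\begin{lemma}\label{lem-compare}
Let $v\in\cS$ satisfy $v(0)\ge0$, $v(\ell)\ge0$ and $v(0)+v(\ell)>0$. Then $\int v\,dx>0$ in each of the following cases:
\begin{itemize}
\item[(a)] $v'(0)\ge0$ and $G\ge G(\phi_-)$ on $[\phi_-,\phi_+]$;
\item[(b)] $v'(\ell)\le0$ and $G\le G(\phi_+)$ on $[\phi_-,\phi_+]$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (a), put $Z:=(V-V(0)\cos\theta)/\sin\theta$. Then $Z(0+)=V'(0)\ge0$, and \eqref{VG} gives
\[
Z'\sin^2\theta=G(U(\theta))-G(\phi_-)\ge0 .
\]
Thus $V\ge V(0)\cos\theta$ on $[0,\pi]$. The inequality is strict at $\theta=\pi$, so $\int v\,dx=\int_0^\pi V\,d\theta>0$.

In case (b), the function $Z:=(V+V(\pi)\cos\theta)/\sin\theta$ is nonincreasing for the same reason, and $Z(\pi-)=-V'(\pi)\ge0$. Thus $V\ge-V(\pi)\cos\theta$, strictly at $\theta=0$, and the conclusion is the same.
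\end{proof}

\section{Spectral properties of the Hessian operator}\label{sec-hess}

On the half period we consider the form and the spaces
\[
Q(v,w):=\int\big(v'w'+R''(\phi)vw\big)dx,
\]
\[
Y:=\Big\{v\in H^1(0,\ell):\ \int v\,dx=\int\phi v\,dx=0\Big\},\qquad Y_0:=Y\cap H^1_0(0,\ell).
\]
We denote by $n(\cdot)$ and $z(\cdot)$ the negative index and the nullity of a quadratic form. The next lemma plays the role of the Birman--Schwinger reduction in \cite{GP}. It holds for every periodic wave.

\begin{lemma}\label{lem-reduce}
For each $\xi\in\R^2$ there is a unique $v_\xi\in Y\cap\cS$ with $(v_\xi(0),v_\xi(\ell))=\xi$. The matrix $S$ defined by
\begin{equation}\label{S}
S\xi:=\big(-v_\xi'(0),\,v_\xi'(\ell)\big)
\end{equation}
is symmetric, and
\[
n(\cL|_{X_0})=n(S),\qquad z(\cL|_{X_0})=z(S)+1 .
\]
\end{lemma}

\begin{proof}
The function $\phi'$ is a positive Dirichlet eigenfunction of $\cL$ on $(0,\ell)$ with eigenvalue zero. Hence $Q\ge0$ on $H^1_0(0,\ell)$, with kernel ${\rm span}\{\phi'\}$. Since $\int\phi'dx\ne0$, the form $Q$ is positive definite on $Y_0$. It is a compact perturbation of the $H^1$ inner product, so it is coercive on $Y_0$.

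Every $\xi$ is the trace of an element of $Y$, because the two constraints can be restored by adding a compactly supported function. By the Lax--Milgram theorem, there is a unique $v_\xi\in Y$ with trace $\xi$ which is $Q$-orthogonal to $Y_0$. This orthogonality is equivalent to $\cL v_\xi\in{\rm span}\{1,\phi\}$, that is, to $v_\xi\in\cS$.

As $v_\eta$ is orthogonal to $1$ and $\phi$, integration by parts gives $Q(v_\xi,v_\eta)=\eta\cdot S\xi$. Thus $S$ is symmetric. The decomposition $Y=Y_0\oplus\{v_\xi:\xi\in\R^2\}$ is $Q$-orthogonal, so $Q|_Y$ and $S$ have the same negative index and nullity.

Finally, split $w\in X_0$ into its even and odd parts $w_e$ and $w_o$. Then
\[
\langle\cL w,w\rangle=2Q(w_e,w_e)+2Q(w_o,w_o),
\]
where $w_e$ ranges over $Y$ and $w_o$ ranges over $H^1_0(0,\ell)$. The odd part contributes only the null direction $\phi'$.
\end{proof}

Every nonzero $v\in Y$ changes sign at least twice in $(0,\ell)$. Otherwise either $v$ or $(\phi-\phi(x_0))v$, for some $x_0$, would have one sign and zero integral. This observation identifies the lowest eigenvector of $S$.

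\begin{lemma}\label{lem-PF}
The off-diagonal entry of $S$ is negative. Consequently, the smallest eigenvalue $\mu$ of $S$ has an eigenvector with positive components.
\end{lemma}

\begin{proof}
Let $v=v_{(1,0)}$. By \eqref{S}, the entry in question is $v'(\ell)$. By \eqref{ends}, $g(\phi_-)<0$ and $g(\phi_+)=0$, so $g$ has at most one zero in $(\phi_-,\phi_+)$. Hence $y:=v/\phi'$ has at most one critical point in $(0,\ell)$. Furthermore,
\[
y(0+)=+\infty,\qquad y(\ell-)=v'(\ell)/\phi''(\ell).
\]
Since $y$ changes sign twice, it must decrease to a negative minimum and then increase to a positive limit. As $\phi''(\ell)<0$, we get $v'(\ell)<0$. The second assertion is the Perron--Frobenius theorem for symmetric $2\times2$ matrices.
\end{proof}

We come to the central step of the paper.

\begin{lemma}\label{lem-positive}
If $[\phi_-,\phi_+]$ is admissible, then $S$ is positive definite.
\end{lemma}

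\begin{proof}
Suppose that $\mu\le0$. Let $\xi$ be the eigenvector of Lemma \ref{lem-PF} and let $v=v_\xi\in Y\cap\cS$. By \eqref{S},
\begin{equation}\label{bc}
v(0)>0,\qquad v(\ell)>0,\qquad v'(0)\ge0,\qquad v'(\ell)\le0 .
\end{equation}
We show that no function in $Y\cap\cS$ satisfies \eqref{bc}.

\medskip
{\em Step 1: a convexity inequality.} By \eqref{ends}, $g(\phi_-)<0<g(\phi_+)$. So $g$ has exactly one zero $u_0$ in $(\phi_-,\phi_+)$, and it is negative before $u_0$ and positive after. Hence $v/\phi'$ first decreases and then increases, and it tends to $+\infty$ at both ends. Since $v$ changes sign, there are $0<x_1<x_2<\ell$ such that $v<0$ on $(x_1,x_2)$ and $v>0$ outside $[x_1,x_2]$.

Let $h$ be continuous and convex on $[\phi_-,\phi_+]$. Let $h_0$ be the affine function that agrees with $h$ at $\phi(x_1)$ and $\phi(x_2)$. Then $v\,(h-h_0)(\phi)\ge0$ on $[0,\ell]$, while $\int v\,h_0(\phi)\,dx=0$ because $v\in Y$. Therefore
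\begin{equation}\label{convex}
\int v\,h(\phi)\,dx\ge0\qquad\mbox{for every such convex }h .
\end{equation}

\medskip
{\em Step 2: the sign given by scaling.} Since $\int v\,dx=0$, both cases of Lemma \ref{lem-compare} must fail. So there are $u_1,u_2\in(\phi_-,\phi_+)$ with
\begin{equation}\label{u12}
G(u_1)<G(\phi_-)<0<G(\phi_+)<G(u_2).
\end{equation}
Assume for the moment that
\begin{equation}\label{qmin}
q\ge q(\phi_-)\quad\mbox{on }[\phi_-,\phi_+].
\end{equation}
As $g=\rho\,q^{3/2}G$, we obtain $g(u_1)<g(\phi_-)<g(\phi_+)$. Thus $g$ is a convex parabola with its vertex in $(\phi_-,\phi_+)$, and so $g'(\phi_-)<0$.

On the right side of \eqref{id2}, the first two terms are now negative and the third is nonpositive. On the left side we insert $R'(u)=b+cu-f(u)$. The affine terms drop out because $v\in Y$. Hence \eqref{qmin} implies
\begin{equation}\label{negative}
\int v\,\big[5f(\phi)-\psi f'(\phi)\big]dx<0 .
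\end{equation}

\medskip
{\em Step 3: the case {\rm(H1)}.} Here $q$ is nondecreasing by Lemma \ref{lem-wave}, so \eqref{qmin} and \eqref{negative} hold. The function $h_5(u):=5f(u)-(u-\phi_-)f'(u)$ is convex, since in the sense of distributions on $(\phi_-,\phi_+)$
\begin{equation}\label{h5}
h_5''=3f''-(u-\phi_-)f'''=-(u-\phi_-)^4\Big(\frac{f''}{(u-\phi_-)^3}\Big)'\ge0 .
\end{equation}
So \eqref{negative} contradicts \eqref{convex}.

\medskip
{\em Step 4: the case {\rm(H2)}.} Under the reflection of Remark \ref{rem-reflect}, the function $\tilde v(x):=v(\ell-x)$ again lies in the corresponding space $Y\cap\cS$ and satisfies \eqref{bc}. Its polynomial is $\tilde g(u)=-g(-u)$. We may therefore assume that $g''\ge0$.

By \eqref{u12}, $u_2\in(u_0,\phi_+)$. Convexity of $g$ and $g(u_0)=0$ give $0<g(u_2)<g(\phi_+)$. Together with $G(u_2)>G(\phi_+)$, this forces $q(u_2)<q(\phi_+)$. By Lemma \ref{lem-wave}, $q$ is concave. It is therefore increasing on $[\phi_-,u_2]$, and $q\ge q(u_2)$ on $[u_2,\phi_+]$. In particular \eqref{qmin} holds, and with it \eqref{negative}. Moreover, $(q-q(u_0))\,G\ge0$ on $[\phi_-,\phi_+]$.

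Integrating the first relation in \eqref{VG} gives
\[
\int_0^\pi G(U)\,d\theta=-2\int_0^\pi V\cos\theta\,d\theta=0,
\]
because $\cos\theta$ is an affine function of $\phi$ and $v\in Y$. From \eqref{id1} and $dx=q^{-1/2}d\theta$ we then find
\[
2\int vf(\phi)\,dx=\int g(\phi)\,dx=\rho\int_0^\pi\big(q(U)-q(u_0)\big)\,G(U)\,d\theta\ge0 .
\]
Subtracting $3\int vf(\phi)\,dx$ from \eqref{negative} gives $\int v\,h_2(\phi)\,dx<0$, where $h_2(u):=2f(u)-(u-\phi_-)f'(u)$. But $h_2''=-(u-\phi_-)f'''\ge0$ in the sense of distributions, by (H2). This again contradicts \eqref{convex}.
\end{proof}

\begin{remark}
Without the constraints, $\cL$ has one or two negative eigenvalues according as the derivative of the period in $a$, at fixed $b$ and $c$, is positive or negative \cite{BJK}. For small waves about a constant state, this derivative has the sign of $5(f'')^2-3(f'-c)f'''$, see \cite{Sch}. So both cases occur for $f(u)=u^p$ with $p>2$. Lemma \ref{lem-positive} does not distinguish between them. It also covers the waves at which this derivative vanishes, which are excluded from the criteria of \cite{J,BJK,BMR1}.
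\end{remark}

\section{Orbital stability and uniqueness}\label{sec-stab}

\subsection{Stability}

The passage from Lemma \ref{lem-positive} to stability is standard. We use a penalized Lyapunov functional, in the spirit of \cite{ANP,AP}.

\begin{proof}[Proof of Theorem \ref{thm-stab}]
By Lemmas \ref{lem-reduce} and \ref{lem-positive}, the form of $\cL$ is nonnegative on $X_0$ and vanishes there only on ${\rm span}\{\phi'\}$. It is a compact perturbation of the $H^1_\per$ inner product, so \eqref{coercive} follows.

The operator $\partial_x\cL$ has compact resolvent. Suppose that $\partial_x\cL w=\lambda w$ with $w\neq0$ and ${\rm Re}\,\lambda\ne0$. Pairing with $1$ and $\phi$ shows that the real and imaginary parts of $w$ lie in $X_0$. Pairing with $\cL w$ and taking real parts gives $\langle\cL w,w\rangle=0$. Then $w$ is a multiple of $\phi'$, which contradicts $\lambda\neq0$.

For $K>0$, consider the conserved and translation invariant functional
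\[
\mathcal V(u):=\Lambda(u)-\Lambda(\phi)+K\big[(M(u)-M(\phi))^2+(P(u)-P(\phi))^2\big].
\]
Since $H^1_\per\subset L^\infty$, we have $\mathcal V(\phi+w)=\frac12Q_K(w)+o(\|w\|^2_{H^1_\per})$, where
\[
Q_K(w):=\langle\cL w,w\rangle+2K\big[\langle1,w\rangle^2+\langle\phi,w\rangle^2\big].
\]
If $\langle\phi',w\rangle=0$, we split $w$ into a part in ${\rm span}\{1,\phi\}$ and a part covered by \eqref{coercive}. Young's inequality then gives $Q_K(w)\ge\delta_1\|w\|^2_{H^1_\per}$ for some $\delta_1>0$, once $K$ is fixed large enough.

The same bound holds if $w$ is orthogonal to $\phi'$ in $H^1_\per$. Indeed, subtracting a multiple of $\phi'$ from such a $w$ does not change $Q_K(w)$ and does not decrease the norm.

Given $u$, translate it so that $d(u)=\|u-\phi\|_{H^1_\per}$. Then $u-\phi$ is orthogonal to $\phi'$ in $H^1_\per$. So there are $\varepsilon_0,C_0>0$ with
\[
C_0^{-1}d(u)^2\le\mathcal V(u)\le C_0\,d(u)^2\qquad\mbox{whenever }d(u)\le\varepsilon_0 .
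\]
Since $\mathcal V$ is conserved and $d(u(t))$ is continuous in $t$, we obtain \eqref{orbital} with $C=C_0$ and $\varepsilon=\varepsilon_0/C_0$.
\end{proof}

\subsection{Uniqueness}

Lemma \ref{lem-positive} shows that mass and momentum are local coordinates on the waves of fixed period. To make this global, we need the following information on the functions $v_\pm\in\cS$ of Lemma \ref{lem-period}.

\begin{lemma}\label{lem-signs}
If {\rm(H1)} holds on $[\phi_-,\phi_+]$, then $v_->0$ on $[0,\ell)$ and $\int\psi v_+dx\ne0$. If {\rm(H2)} holds there, then $\int v_\pm dx>0$.
\end{lemma}

\begin{proof}
First let $v=v_-$. By \eqref{vpm} and \eqref{ends}, $g(\phi_-)<0=g(\phi_+)$, and $v/\phi'\to0$ at $x=\ell$. If $g$ has no zero in $(\phi_-,\phi_+)$, then $v/\phi'$ is decreasing, so $v>0$ on $[0,\ell)$ and the claims about $v_-$ hold. Otherwise
\begin{equation}\label{twozeros}
g(u)=\gamma\,(u-u_0)\,\chi(u),\qquad\chi(u):=\frac{\phi_+-u}{2\rho},
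\end{equation}
with $\gamma>0$ and $u_0\in(\phi_-,\phi_+)$. Note that $\chi(U(\theta))=\frac12(1+\cos\theta)$.

Under (H1), \eqref{twozeros} is impossible. Since $q$ is nondecreasing, it would give $G>G(\phi_-)\chi$ on $(\phi_-,\phi_+)$. Put
\[
Z:=\frac{V-\frac12V(0)(1+\cos\theta)}{\sin\theta}.
\]
By \eqref{vpm}, the numerator and its derivative vanish at $0$ and $\pi$, so $Z(0+)=Z(\pi-)=0$. On the other hand, \eqref{VG} gives $Z'\sin^2\theta=G(U)-G(\phi_-)\chi(U)>0$, a contradiction.

Under (H2), concavity and positivity of $q$ give $q\ge q(\phi_-)\chi$. On $[\phi_-,u_0]$ we also have $u_0-u\le(u_0-\phi_-)\chi(u)$. So \eqref{twozeros} implies $|G|\le|G(\phi_-)|\chi^{1/2}$ on that interval, while $G\ge0$ on $[u_0,\phi_+]$. Hence $G\ge G(\phi_-)$, and $\int v_-dx>0$ by Lemma \ref{lem-compare}. The reflection of Remark \ref{rem-reflect} gives $\int v_+dx>0$.

Finally, assume (H1) and let $v=v_+$. Now $g(\phi_-)=0<g(\phi_+)$, and $v/\phi'\to0$ at $x=0$. If $g$ has no zero in $(\phi_-,\phi_+)$, then $v>0$ on $(0,\ell]$ and we are done. Otherwise $g'(\phi_-)<0$, and $v$ is negative on some interval $(0,x_1)$ and positive on $(x_1,\ell]$. The function
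\[
h(u):=(u-\phi_-)R''(u)-5R'(u)
\]
differs from $h_5$ by an affine function, so it is convex by \eqref{h5}. Also $h(\phi_-)=-5\phi''(0)<0$. Hence $h(u)/(u-\phi_-)$ is increasing on $(\phi_-,\phi_+]$. If $\int\psi v\,dx=0$, then
\[
\int v\,h(\phi)\,dx=\int\psi v\,\Big[\frac{h(\phi)}\psi-\frac{h(\phi(x_1))}{\psi(x_1)}\Big]dx\ge0 .
\]
But by \eqref{id2} this integral equals $g'(\phi_-)\int\psi\,dx<0$. So $\int\psi v\,dx\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exist}]
Existence and smoothness were proved in Lemma \ref{lem-period}. Let $[\alpha,\beta]$ be admissible, and write $(s,t)$ for $(\phi_-,\phi_+)$, with $\alpha\le s<t\le\beta$. If the Jacobian of $(M,P)$ vanished, then $\xi_1v_-+\xi_2v_+$ would lie in $Y$ for some $\xi\ne0$. This function would be $v_\xi$, and \eqref{vpm} would give $S\xi=0$. That is excluded by Lemma \ref{lem-positive}.

To prove injectivity, put $j=2$ under (H1) and $j=1$ under (H2), and let
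\[
N(s,t):=\oint(\phi-\alpha)^jdx .
\]
This is an affine combination of $M$ and $P$. By Lemma \ref{lem-signs}, $\partial_sN>0$ everywhere and $\partial_tN(\alpha,t)\ne0$. Since $N(\alpha,t)$ is positive and tends to $0$ as $t\downarrow\alpha$, it is increasing in $t$. Also $N(s,t)\to L(t-\alpha)^j$ as $s\uparrow t$. It follows that each level set $\{N=N_0\}$ is the graph of a $C^1$ function $s=s(t)$ over
\[
\{t\in(\alpha,\beta]:\ N(\alpha,t)\le N_0<L(t-\alpha)^j\},
\]
and this set is an interval.

Along the graph, $N$ is constant, while the derivatives of $M$ and $P$ cannot both vanish. Hence $M$ is strictly monotone along it if $j=2$, and $P$ is strictly monotone along it if $j=1$. Two waves with the same mass and momentum lie on the same graph, so they coincide.

Now let $I=\R$ and let $f''$ be nonincreasing. Then $F$ lies below its cubic Taylor polynomial at the origin, so $F(u)\le C(1+|u|^3)$. By the inequality $\|u\|_{L^3}^3\le C\|u\|_{H^1}^{1/2}\|u\|_{L^2}^{5/2}$ and the compact embedding of $H^1_\per$ in $L^\infty$, the energy attains its minimum on the set
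\[
\{u\in H^1_\per:\ M(u)=M(\phi),\ P(u)=P(\phi)\}.
\]
Let $u$ be any minimizer. Since $2LP(\phi)>M(\phi)^2$, it is not constant. So the constraints are independent at $u$, and by the Lagrange multiplier rule $u$ solves \eqref{ode} for some $(a,b,c)$. Its minimal period is $L/m$ for an integer $m\ge1$.

The $L$-periodic function $u(\cdot/m)$ has the same mass, the same momentum and the same integral of $F$ as $u$. Its gradient term is divided by $m^2$. Minimality forces $m=1$, so $u$ is a translate of an $L$-periodic wave. Every compact interval is admissible, and injectivity shows that this wave is $\phi$.
\end{proof}

\end{document}
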